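\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\SEM}{\mathfrak{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Der}{\delta^r}
\newcommand{\PI}{\mathrm{P}}
\newcommand{\Hf}{H_{\mathrm{fin}}}
\newcommand{\ends}{\hspace*{\fill}$\ddagger$}
\renewcommand{\labelenumi}{\arabic{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
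\newtheorem{remark}{Remark}

\begin{document}
\title{The Completeness Conditions in the Regularity Problem for\\ Lie Groups with Asymptotic Estimate Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hanusch, a Lie group $G$ with asymptotic estimate Lie algebra $\mg$ is regular in Milnor's sense precisely when $G$ is locally $\mu$-convex, $G$ is Mackey complete, and $\mg$ is Mackey complete. We show that either one of the two completeness conditions can be deleted if the modeling space has a fundamental bounded resolution. This covers all metrizable spaces, all (DF)-spaces, and all Mackey complete webbed spaces. On a Mackey complete webbed space, regularity of such a group is thus equivalent to local $\mu$-convexity alone. We also show that for arbitrary modeling spaces neither condition can be deleted, even if $G$ is abelian. In particular, we construct an abelian Lie group whose evolution map is defined and continuous on all continuous curves, but is not differentiable.
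\end{abstract}

\tableofcontents

\section{Introduction}
Milnor \cite{MIL} called an infinite dimensional Lie group regular if every smooth curve in its Lie algebra has a product integral that depends smoothly on the curve. This property replaces the existence theory for differential equations, which is missing beyond Banach spaces. Han and Saluta \cite{HS} recently showed that it does not follow from completeness of the modeling space, so further criteria are needed. Hanusch \cite{AEH} gave a necessary and sufficient criterion for Lie groups $G$ that are \emph{asymptotic estimate}. This means that each continuous seminorm $\vv$ on the Lie algebra $\mg$ is dominated by a continuous seminorm $\ww$ with
\begin{align}
\label{AE}
\vv\big((\ad_{X_1}\circ\dots\circ\ad_{X_n})(Y)\big)\leq \ww(X_1)\cdots\ww(X_n)\cdot\ww(Y)
\end{align}
for all $n\geq 1$ and $X_1,\dots,X_n,Y\in\mg$. He proved that such a group is regular if and only if three conditions hold: $G$ is locally $\mu$-convex (a triangle inequality for the multiplication), $G$ is Mackey complete, and $\mg$ is Mackey complete.

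Completeness of $\mg$ is usually known from the outset. Completeness of $G$ is a nonlinear condition, and has been verified class by class \cite{HGC,RGM}. A chart does not translate the one into the other, because it need not map Cauchy sequences to Cauchy sequences; compare Problem II.9 in \cite{KHN}. We settle the question of whether both conditions are needed:
\begin{enumerate}
\item Each of them makes the other superfluous if the modeling space has a \emph{fundamental bounded resolution}. Examples are Fr\'echet spaces, Silva spaces, complete (LF)-spaces, the usual spaces of distributions and of real analytic functions, and all their subspaces.
\item Without a hypothesis on the modeling space, neither of them can be deleted, even for abelian groups.
\end{enumerate}
A special case of the first statement reads as follows, cf.\ Corollary \ref{webbed}:
\vspace{6pt}

{\it An asymptotic estimate Lie group modeled over a Mackey complete webbed space is regular if and only if it is locally $\mu$-convex.}
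\vspace{6pt}

For these groups, continuity of the evolution map on its domain therefore forces every smooth curve to lie in that domain.

The proof of the first statement is a category argument. Its metrizable prototype is the classical fact that a completely metrizable group is complete in its two-sided uniformity, cf.\ Klee \cite{KLE}. Our use of resolutions is patterned on Christensen's characterization of Polish spaces \cite{CHR}. Lie groups modeled over Silva spaces are already known to be complete \cite{HGC}. For the second statement, we show that certain incomplete spaces become diffeomorphic to complete ones after multiplication with a suitable complete space. This is in the spirit of Toru\'nczyk's factor theorem \cite{TOR}, which we do not use.

The material is arranged in the following way.
\begin{itemize}
\item Sect.\ \ref{results} recalls the known criteria, states our results, and derives the improved criterion (Theorem \ref{main}).
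\item Sect.\ \ref{prelim} collects conventions and elementary estimates.
\item Sect.\ \ref{complete} compares the two completeness conditions (Theorem \ref{compl}).
\item Sect.\ \ref{integr} treats curves that are merely continuous (Proposition \ref{cont}).
\item Sect.\ \ref{counter} contains the counterexamples (Theorem \ref{examples}).
\end{itemize}

\section{Precise Statement of the Results}
\label{results}
Throughout, $G$ is a Lie group in the setting of Bastiani's calculus \cite{GN}. Its modeling space $E$ is Hausdorff and locally convex, but not necessarily complete, and $\SEM$ is the set of continuous seminorms on $E$. We choose a chart $\Xi\colon \U\to\V$ onto a convex open set with $\Xi(e)=0$, identify $\mg$ with $E$ by means of $\dd_e\Xi$, and write for $\pp\in\SEM$
\begin{align*}
|g|_\pp:=\pp(\Xi(g))\quad\text{if } g\in\U,\qquad\quad |g|_\pp:=\infty\quad\text{otherwise.}
\end{align*}
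A curve $\phi$ in $\mg$ is \emph{integrable} if it is the right logarithmic derivative $\Der(\mu)=\dot\mu\cdot\mu^{-1}$ of a $C^1$-curve $\mu$ in $G$. It is \emph{piecewise integrable} if $\mu$ is only continuous and piecewise of class $C^1$. In both cases, we put $\PI_s^t(\phi):=\mu(t)\mu(s)^{-1}$.

For $k\in\NN\sqcup\{\lip,\infty\}$, let $\evol_k$ be the map $\phi\mapsto\PI_0^1(\phi)$ on the integrable curves in $C^k([0,1],\mg)$. Then $G$ is called \emph{$k$-continuous} if $\evol_k$ is continuous for the $C^k$-topology, \emph{$C^k$-semiregular} if all $C^k$-curves are integrable, and \emph{$C^k$-regular} if it is $C^k$-semiregular and $\evol_k$ is smooth.\footnote{For $k=\lip$, we follow \cite{AEH}: the topology is the $C^0$-topology, and ``smooth'' is replaced by ``of class $C^1$''.}

\subsection{State of the Art}
We use the following notions, cf.\ \cite{HGGG,RGM,AEH}.
\begin{itemize}
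\item $G$ is {\bf locally $\mu$-convex} if for each $\pp\in\SEM$ there is $\qq\in\SEM$ such that
\begin{align*}
|g_1\cdots g_n|_\pp\leq |g_1|_\qq+\dots+|g_n|_\qq
\end{align*}
whenever the right side is at most $1$.
\item A sequence $\{g_n\}$ in $G$ is {\bf Mackey-Cauchy} if there are numbers $\lambda_{m,n}\to 0$ such that, for each $\pp\in\SEM$, we have $|g_m^{-1}g_n|_\pp\leq c_\pp\lambda_{m,n}$ for some $c_\pp\geq 0$ and all large $m,n$. If all these sequences converge, $G$ is {\bf Mackey complete}. If all sequences with $g_m^{-1}g_n\to e$ converge, $G$ is {\bf sequentially complete}.
\item $\mg$ is {\bf Mackey complete} if the Lie group $(\mg,+)$ is so. It is {\bf integral complete} if each continuous curve $[0,1]\to\mg$ has its Riemann integral in $\mg$. The second property implies the first.
\item $G$ is {\bf constricted} if for each metrizable compact $K\subseteq\mg$ and each $\vv\in\SEM$, there are $C\geq0$ and $\ww\in\SEM$ with $\vv\circ\ad_{X_1}\circ\dots\circ\ad_{X_n}\leq C^n\ww$ for all $X_1,\dots,X_n\in K$. This follows from \eqref{AE}.
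\item We call $M\subseteq G$ {\bf tame} if for each $\vv\in\SEM$ there is $\ww\in\SEM$ with $\vv\circ\Ad_g\leq\ww$ for all $g\in M$. For $k\neq 0$, the group $G$ is {\bf $k$-confined} if each $\phi\in C^k([0,1],\mg)$ is the uniform limit of a sequence of piecewise integrable curves $\phi_j$, Mackey-Cauchy for the supremum seminorms, such that $\{\PI_0^t(\phi_j)^{-1}\mid j\in\NN,\ t\in[0,1]\}$ is tame.
\end{itemize}
The general results we need are Theorems 1--4 and Corollary 13 in \cite{RGM}.
\begin{known}
\label{A}
Let $k\in\NN\sqcup\{\lip,\infty\}$.
\begin{enumerate}
\item $G$ is $0$-continuous if and only if it is locally $\mu$-convex.
\item If $G$ is $C^\infty$-semiregular, then it is Mackey complete.
\item For $k\neq0$, a locally $\mu$-convex $G$ is $C^k$-semiregular if and only if it is Mackey complete and $k$-confined.
\item For a $k$-continuous and $C^k$-semiregular $G$, the following are equivalent: $G$ is $C^k$-regular; $\evol_k$ is differentiable at zero; $\mg$ is Mackey complete (integral complete if $k=0$).
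\end{enumerate}
\end{known}
From \cite{AEH}, we take Proposition 1, Lemma 5, Theorem 1, Corollary 1, and Theorem 2.
\begin{known}
\label{B}
The following assertions hold.
\begin{enumerate}
\item A constricted $G$ is $k$-confined for each $k\neq 0$. Moreover, for each metrizable compact $K\subseteq\mg$, the elements $\PI_0^t(\phi)^{-1}$ with $\phi\colon[0,1]\to K$ piecewise integrable form a tame set.
\item An asymptotic estimate $G$ is $\infty$-continuous if and only if it is locally $\mu$-convex.
\item A constricted, locally $\mu$-convex, and sequentially complete $G$ is $C^0$-semiregular. It is $C^0$-regular if, in addition, $\mg$ is integral complete.
\item An asymptotic estimate $G$ is $C^\infty$-regular if and only if it is locally $\mu$-convex, and both $G$ and $\mg$ are Mackey complete. It is then $C^k$-regular for each $k\neq 0$.
\end{enumerate}
\end{known}
The later papers \cite{MDM,LAX} obtain differentiability and integrability statements without continuity assumptions, but still under completeness assumptions on $\mg$. Non-regular abelian groups over incomplete spaces were found by Gl\"ockner (Theorem B in \cite{HGGG}).

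\subsection{Statement of the Results}
A {\bf fundamental bounded resolution} of $E$ is a family $\{B_\alpha\}_{\alpha\in\NN^\NN}$ of bounded subsets such that $B_\alpha\subseteq B_\beta$ whenever $\alpha\leq\beta$ entrywise, and such that each bounded subset of $E$ lies in some $B_\alpha$, cf.\ \cite{FGK}.
\begin{remark}
\label{spaces}
The following spaces have a fundamental bounded resolution.
\begin{enumerate}
\item Metrizable spaces. Take $B_\alpha=\{X\mid \pp_n(X)\leq\alpha_n\text{ for all }n\}$ for a defining sequence of seminorms $\pp_n$.
\item Spaces with a fundamental sequence of bounded sets, such as (DF)-spaces. Here $B_\alpha$ need only depend on the first entry of $\alpha$.
\item Subspaces and countable products of spaces that have one. The same holds for countable inductive limits in which each bounded set is bounded in a step. For products and limits, split $\alpha$ into countably many sequences.
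\item Mackey complete webbed spaces, by the work of Valdivia \cite{VAL}. Webbed spaces are those of De Wilde's closed graph theorem.\ends
\end{enumerate}
\end{remark}
The next theorem is proven in Sect.\ \ref{complete}. It does not require \eqref{AE}.
\begin{theorem}
\label{compl}
Assume that $E$ has a fundamental bounded resolution.
\begin{enumerate}
\item If $G$ is Mackey complete, then $\mg$ is Mackey complete.
\item If $\mg$ is Mackey complete, and $G$ is locally $\mu$-convex and $\infty$-confined, then $G$ is Mackey complete.
\end{enumerate}
\end{theorem}
To cover the case $k=0$ as well, we show in Sect.\ \ref{integr}:
\begin{proposition}
\label{cont}
If $G$ is constricted, locally $\mu$-convex, and Mackey complete, and $\mg$ is integral complete, then $G$ is $C^0$-semiregular.
\end{proposition}
This yields the improved regularity criterion.
\begin{theorem}
\label{main}
Assume that $E$ has a fundamental bounded resolution.
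\begin{enumerate}
\item A constricted $G$ is $C^0$-regular if and only if it is locally $\mu$-convex and $\mg$ is integral complete.
\item For an asymptotic estimate $G$, the following are equivalent:
\begin{itemize}
\item[a)] $G$ is $C^\infty$-regular.
\item[b)] $G$ is $C^k$-regular for each $k\in\NN_{\geq1}\sqcup\{\lip,\infty\}$.
\item[c)] $G$ is locally $\mu$-convex, and $\mg$ is Mackey complete.
\item[d)] $G$ is locally $\mu$-convex and Mackey complete.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts, $G$ is $\infty$-confined by Theorem \ref{B}.1.

1) The two conditions are necessary by Theorem \ref{A}.1 and \ref{A}.4. If they hold, then $G$ is Mackey complete by Theorem \ref{compl}.2, hence $C^0$-semiregular by Proposition \ref{cont}. It is then $C^0$-regular by Theorem \ref{A}.1 and \ref{A}.4.

2) Theorem \ref{compl} shows that c) and d) are equivalent. By Theorem \ref{B}.4, their conjunction is equivalent to a), and to b).
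\end{proof}
With Remark \ref{spaces}.4 and Theorem \ref{B}.2, we get the statement from the introduction.
\begin{corollary}
\label{webbed}
Let $G$ be asymptotic estimate and modeled over a Mackey complete webbed space. Then $C^\infty$-regularity, local $\mu$-convexity, and $\infty$-continuity of $G$ are equivalent.
\end{corollary}
For Lie groups with arbitrary bracket, Theorem \ref{compl} and Theorem \ref{A} give:
\begin{corollary}
\label{general}
Assume that $E$ has a fundamental bounded resolution, and let $k\neq0$.
\begin{enumerate}
\item $G$ is $C^k$-regular if and only if it is $C^k$-semiregular and $k$-continuous.
\item A locally $\mu$-convex $G$ is $C^k$-regular if and only if it is $k$-confined and $\mg$ is Mackey complete.
\end{enumerate}
\end{corollary}
One would like to have these statements for all modeling spaces. Sect.\ \ref{counter} shows that this is impossible.
\begin{theorem}
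\label{examples}
There exist locally $\mu$-convex, asymptotic estimate Lie groups $G_1,G_2,G_3$, none of them $C^\infty$-regular, with the following properties.
\begin{enumerate}
\item As a topological group, $G_1$ is the additive group of a complete locally convex space. It is $C^0$-semiregular and $0$-continuous, but its Lie algebra is not Mackey complete.
\item $G_2$ is abelian and has a complete Lie algebra, but is not Mackey complete.
\item $G_3$ has a complete Lie algebra and a smooth exponential map, but is not Mackey complete.
\end{enumerate}
\end{theorem}
\begin{remark}
Thus, in Theorem \ref{B}.4, neither completeness condition can be deleted in general, and completeness of $G$ cannot be replaced by the existence of a smooth exponential map. The modeling space of $G_2$ is a closed subspace of the product of one Fr\'echet space and continuum many copies of $\RR^{(\NN)}$. So Theorem \ref{main} does not extend to closed subspaces of uncountable products of the spaces in Remark \ref{spaces}. We do not determine the exact class of spaces for which it holds; a slightly larger class is given in Remark \ref{countable}.\ends
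\end{remark}

\section{Preliminaries}
\label{prelim}
\subsection{Conventions}
All seminorms are continuous. Let $F_0$ be a linear subspace of a locally convex space $F$. A map from an open subset of a locally convex space to $F_0$ is smooth if and only if it is smooth as a map to $F$ and all its iterated directional derivatives lie in $F_0$. The last condition is automatic if $F_0$ is closed. We will also use the identities
\begin{align}
\label{rules}
\Der(\mu^{-1}\nu)=\Ad_{\mu^{-1}}\big(\Der(\nu)-\Der(\mu)\big)\qquad\text{and}\qquad \Der(g\mu g^{-1})=\Ad_g(\Der(\mu)),
\end{align}
and the fact that compact subsets of $G$ are tame.

\subsection{Some Estimates}
\begin{lemma}
\label{lip}
Let $F,F'$ be locally convex spaces, and $K$ a compact subset of a manifold $M$. Let $f$ be a smooth $F'$-valued map on a neighbourhood of $K\times\{0\}$ in $M\times F$, with $f(\cdot,0)=0$. For each seminorm $\pp$ on $F'$, there are a neighbourhood $O$ of $K$ and a seminorm $\qq$ on $F$ such that $f(m,X)$ is defined and satisfies $\pp(f(m,X))\leq\qq(X)$ whenever $m\in O$ and $\qq(X)\leq1$.
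\end{lemma}
\begin{proof}
The derivative $\partial_2f(m,Y)(X)$ is jointly continuous, and linear in $X$. By compactness, there are $O$ and $\qq$ with $\pp(\partial_2f(m,Y)(X))\leq\qq(X)$ for $m\in O$ and $\qq(Y)\leq1$. Now integrate along $Y=tX$.
\end{proof}
For instance, each $\pp\in\SEM$ has some $\qq\in\SEM$ with $|g^{-1}|_\pp\leq|g|_\qq$ for $|g|_\qq\leq1$. It therefore suffices to check the Mackey-Cauchy condition for $m\leq n$.

If $G$ is locally $\mu$-convex, then Proposition 2 in \cite{RGM} provides for each $\pp\in\SEM$ some $\qq\in\SEM$ such that
\begin{align}
\label{L1}
\textstyle|\PI_s^t(\phi)|_\pp\leq\int_s^t\qq(\phi(\tau))\,\dd\tau
\end{align}
for each piecewise integrable $\phi$ for which the right side is at most $1$.
\begin{lemma}
\label{conj}
Let $G$ be locally $\mu$-convex, and $M\subseteq G$ tame. For each $\pp\in\SEM$ there is $\qq\in\SEM$ with $|bgb^{-1}|_\pp\leq|g|_\qq$ whenever $b\in M$ and $|g|_\qq\leq1$.
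\end{lemma}
\begin{proof}
For $g=\Xi^{-1}(X)$, let $\chi_X$ be the logarithmic derivative of $t\mapsto\Xi^{-1}(tX)$. Then $bgb^{-1}=\PI_0^1(\Ad_b(\chi_X))$ by \eqref{rules}. Choose $\vv$ for $\pp$ as in \eqref{L1}, and $\ww$ for $\vv$ by tameness. Lemma \ref{lip} gives $\qq$ with $\ww(\chi_X(t))\leq\qq(X)$ for $t\in[0,1]$ and $\qq(X)\leq1$.
\end{proof}

\section{Completeness}
\label{complete}
Both parts of Theorem \ref{compl} are instances of the following statement.
\begin{proposition}
\label{transfer}
Let $\Phi$ be a diffeomorphism between open identity neighbourhoods of Lie groups $G$ and $G'$, with $\Phi(e)=e$. Assume that $G$ is locally $\mu$-convex and $\infty$-confined, that $G'$ is Mackey complete, and that the modeling space of $G'$ has a fundamental bounded resolution. Then $G$ is Mackey complete.
\end{proposition}
\begin{proof}[Proof of Theorem \ref{compl}]
The Lie group $(E,+)$ is locally $\mu$-convex, and $\infty$-confined by Theorem \ref{B}.1. For the first part, apply Proposition \ref{transfer} to $\Xi^{-1}$, viewed as a map from $(E,+)$ to $G$. For the second part, apply it to $\Xi$.
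\end{proof}
The map $\Phi$ need not preserve a given Mackey-Cauchy sequence. We will factorize the sequence into two sequences, in one way for each $z\in\{0,1\}^{\NN_{\geq1}}$, and find a $z$ for which $\Phi$ preserves both factors.

A \emph{word} is a finite sequence $s=(s_1,\dots,s_n)$ in $\{0,1\}$, and $|s|=n$ is its length. We write $s\preceq t$ if $t$ extends $s$, and $si^n$ for $s$ followed by $n$ copies of the digit $i$. For any infinite sequence $z$, we let $z|n$ be its initial segment of length $n$.

\subsection{The Adjoint Action}
We call $\{x_n\}_{n\geq1}\subseteq\U$ \emph{fast} if the sequence $\{2^{n^2}\Xi(x_n)\}$ is bounded in $E$. For a word $s$ of length $n$, we then put
\begin{align*}
b_s:=x_1^{s_1}\cdots x_n^{s_n}.
\end{align*}
\begin{lemma}
\label{tame}
Let $G$ be locally $\mu$-convex and $\infty$-confined, and let $\{x_n\}$ be fast. Then the set of all $b_s$ is tame.
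\end{lemma}
\begin{proof}
Fix $\vv\in\SEM$ and an infinite sequence $z$ in $\{0,1\}$. As in the proof of Theorem 2 in \cite{RGM}, we join the partial products by a curve. Let $\rho\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $X\in\V$, let $\psi_X$ be the logarithmic derivative of $t\mapsto[\Xi^{-1}(\rho(t)X)]^{-1}$. With $t_n:=1-2^{-n}$, define $\phi(1):=0$ and
\begin{align*}
\phi(t):=2^n\,\psi_{z_n\Xi(x_n)}\big(2^n(t-t_{n-1})\big)\qquad\text{for}\qquad t\in[t_{n-1},t_n].
\end{align*}
By Lemma \ref{lip}, each seminorm of $\phi^{(k)}$ is $O(2^{n(k+1)-n^2})$ on $[t_{n-1},t_n]$. Hence $\phi$ is smooth on $[0,1]$. It is integrable on each $[0,t_n]$, and $\mu(t):=\PI_0^t(\phi)$ satisfies $\mu(t_n)=b_{z|n}^{-1}$.

Choose $\phi_j\to\phi$ as in the definition of $\infty$-confinedness, and $\ww$ with $\vv\circ\Ad_{\PI_0^t(\phi_j)^{-1}}\leq\ww$ for all $j,t$. Since $\mu([0,t_n])$ is compact, $\Ad_{\mu^{-1}}(\phi_j-\phi)\to0$ uniformly on $[0,t_n]$. So \eqref{rules} and \eqref{L1} give $\PI_0^{t_n}(\phi_j)\to\mu(t_n)$, and therefore
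\begin{align*}
\vv\circ\Ad_{b_{z|n}}\leq\ww\qquad\text{for all }n.
\end{align*}
By continuity of $\Ad$, there are $\ww'\in\SEM$ and an identity neighbourhood $O$ with $\ww\circ\Ad_u\leq\ww'$ for $u\in O$. By local $\mu$-convexity, there is $n_z$ such that $b_{z|n_z}^{-1}b_s\in O$ for all $s\succeq z|n_z$. For these words, we have $\vv\circ\Ad_{b_s}\leq\ww'$.

Now let $z$ vary. By compactness of the Cantor space, finitely many of the words $z|n_z$ can be chosen such that each sufficiently long word extends one of them. Only finitely many words remain, so a single seminorm dominates all $\vv\circ\Ad_{b_s}$.
\end{proof}

\subsection{Some Combinatorics}
A decreasing sequence of subsets of a locally convex space is called \emph{eventually bounded} if each seminorm is bounded on one of its members. The member may depend on the seminorm.
\begin{lemma}
\label{branch}
Let $F$ have a fundamental bounded resolution, and let $r$ be a word. For $i\in\{0,1\}$ and $s\succeq r$, let $Y_s^i\subseteq F$ be given with $Y^i_t\subseteq Y^i_s$ for $s\preceq t$. Assume that $\{Y^i_{si^n}\}_{n\in\NN}$ is eventually bounded for all $s\succeq r$ and both $i$. Then $r$ extends to an infinite sequence $z$ such that $\{Y^i_{z|n}\}_{n\geq|r|}$ is eventually bounded for both $i$.
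\end{lemma}
\begin{proof}
Let $\{B_\alpha\}$ be the resolution. For $\nu\in\NN^k$, we say that $Y\subseteq F$ has \emph{type} $\nu$ if each bounded subset of $Y$ lies in some $B_\alpha$ with $\alpha|k=\nu$. Every set has the empty type, and types pass to subsets. Let $Y_0\supseteq Y_1\supseteq\dots$ be subsets of $F$. We make two observations.
\begin{itemize}
\item[(a)] \emph{If $\{Y_n\}$ is eventually bounded and $Y_0$ has type $\nu$, then $Y_n$ has type $(\nu,n)$ for some $n$.}

Otherwise, each $Y_n$ has a bounded subset $K_n$ that lies in no $B_\alpha$ with $\alpha|(k+1)=(\nu,n)$. The union of the $K_n$ is bounded: a given seminorm is bounded on some $Y_m$, and on $K_0,\dots,K_{m-1}$. So the union lies in some $B_\alpha$ with $\alpha|k=\nu$. This contradicts the choice of $K_n$ for the $n$ with $\alpha|(k+1)=(\nu,n)$.
\item[(b)] \emph{If $\alpha\in\NN^\NN$ and $Y_k$ has type $\alpha|k$ for each $k$, then $\{Y_k\}$ is eventually bounded.}

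Otherwise, there are a seminorm $\pp$ and $y_k\in Y_k$ with $\pp(y_k)\geq k$. Choose $\beta^k\in\NN^\NN$ with $y_k\in B_{\beta^k}$ and $\beta^k|k=\alpha|k$. The entrywise supremum $\beta$ of the $\beta^k$ is finite. Thus all $y_k$ lie in the bounded set $B_\beta$, a contradiction.
\end{itemize}
We now construct words $r=r_0\prec r_1\prec\dots$ and sequences $\alpha^0,\alpha^1\in\NN^\NN$ such that $Y^i_{r_k}$ has type $\alpha^i|k$. Let $r_k$ be given. Applying (a) to $\{Y^0_{r_k0^n}\}_n$, we get the next entry of $\alpha^0$ and a word $s=r_k0^n$. Applying (a) to $\{Y^1_{s1^m}\}_m$, we get the next entry of $\alpha^1$ and a word $s1^m$. Let $r_{k+1}$ be any proper extension of $s1^m$. By (b), the sequence $z$ that extends all $r_k$ has the required property.
\end{proof}

\subsection{Proof of Proposition \ref{transfer}}
\begin{proof}
A Mackey-Cauchy sequence $\{g_n\}$ converges if one of its subsequences does. After passing to a subsequence and multiplying from the left by a constant, we may thus assume that $g_n=x_1\cdots x_n$ for a fast sequence $\{x_n\}$. For a word $s$ of length $n$, put
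\begin{align*}
c^0_s:=b_s\qquad\text{and}\qquad c^1_s:=g_nb_s^{-1},\qquad\text{so that}\qquad g_n=c^1_s\,c^0_s.
\end{align*}
Appending a digit changes only one of the two factors:
\begin{align}
\label{rec}
c^0_{s0}=c^0_s,\qquad c^0_{s1}=c^0_s\cdot x_{n+1},\qquad\quad c^1_{s0}=c^1_s\cdot b_sx_{n+1}b_s^{-1},\qquad c^1_{s1}=c^1_s.
\end{align}
By Lemma \ref{tame} and Lemma \ref{conj}, the increments in \eqref{rec} are $O(2^{-n^2})$ in each $|\cdot|_\qq$, uniformly in $s$. Local $\mu$-convexity thus gives, for each $\qq\in\SEM$, an index $l_\qq$ with
\begin{align}
\label{cauchy}
|(c^i_s)^{-1}c^i_t|_\qq\leq2^{-|s|}\qquad\text{for}\qquad s\preceq t,\quad |s|\geq l_\qq,\quad i=0,1.
\end{align}

Let $\Xi'\colon\U'\to\V'$ be a chart of $G'$ with $\Xi'(e)=0$. Choose a closed identity neighbourhood $W\subseteq G'$ that lies in the image of $\Phi$ and satisfies $W^{-1}W\subseteq\U'$. By \eqref{cauchy}, there is a word $r$ so long that
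\begin{align*}
\gamma^i_s:=\Phi\big((c^i_r)^{-1}c^i_s\big)
\end{align*}
is defined and lies in $W$ for all $s\succeq r$ and $i=0,1$. For $s\succeq r$, let
\begin{align*}
Y^i_s:=\big\{\,2^{|t|}\cdot\Xi'\big((\gamma^i_t)^{-1}\gamma^i_u\big)\ \big|\ s\preceq t\preceq u\,\big\}.
\end{align*}

We check the hypothesis of Lemma \ref{branch}. Fix $s$, $i$, and a seminorm $\pp$. We apply Lemma \ref{lip} at the point $h_0:=(c^i_r)^{-1}c^i_s$ to the map
\begin{align*}
f(h,X):=\Xi'\big(\Phi(h)^{-1}\cdot\Phi(h\cdot\Xi^{-1}(X))\big),
\end{align*}
and obtain a neighbourhood $O$ of $h_0$ and a seminorm $\qq$. By \eqref{rec}, we have $c^i_{si^n}=c^i_s$ for all $n$. So \eqref{cauchy} provides $n\geq l_\qq$ with $(c^i_r)^{-1}c^i_t\in O$ for all $t\succeq si^n$. For $si^n\preceq t\preceq u$, it follows that
\begin{align*}
\pp\big(\Xi'((\gamma^i_t)^{-1}\gamma^i_u)\big)\leq|(c^i_t)^{-1}c^i_u|_\qq\leq2^{-|t|}.
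\end{align*}
Hence $\pp\leq1$ on $Y^i_{si^n}$, as required.

Let $z$ be given by Lemma \ref{branch}. For each seminorm $\pp$, there is then a constant $C_\pp$ with
\begin{align*}
\pp\big(\Xi'((\gamma^i_{z|m})^{-1}\gamma^i_{z|n})\big)\leq C_\pp2^{-m}\qquad\text{for all large }m\leq n\text{ and }i=0,1.
\end{align*}
Both sequences $\{\gamma^i_{z|n}\}_n$ are thus Mackey-Cauchy in $G'$, and converge in $W$. Applying $\Phi^{-1}$, we see that both sequences $\{c^i_{z|n}\}_n$ converge in $G$. So does their product $g_n=c^1_{z|n}c^0_{z|n}$.
\end{proof}
\begin{remark}
\label{countable}
The sets $Y^i_r$ are countable. In Theorems \ref{compl} and \ref{main}, it therefore suffices that each subspace of $E$ of countable dimension has a fundamental bounded resolution. This admits arbitrary locally convex direct sums of the spaces in Remark \ref{spaces}.\ends
\end{remark}

\section{Integrability}
\label{integr}
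A continuous curve need not be a Mackey limit of step functions. The product integrals of its step function \emph{averages}, however, converge at a rate that does not depend on the seminorm. Below, $O(\varepsilon)$ stands for a vector or a group element whose size in each seminorm $\pp$ is at most $C_\pp\varepsilon$, as soon as $\varepsilon$ is small in terms of $\pp$.
\begin{proof}[Proof of Proposition \ref{cont}]
By Theorem \ref{B}.1 and \ref{A}.3, constant curves are integrable. Let $\phi\in C^0([0,1],\mg)$, and let $\phi_n$ be the step function formed by the averages of $\phi$ over the dyadic intervals of length $2^{-n}$. By integral completeness,
\begin{align*}
\textstyle[0,1]^2\ni(s,t)\mapsto\int_0^1\phi(s+\tau(t-s))\,\dd\tau
\end{align*}
is a continuous map to $\mg$. Its image is compact and metrizable, and contains all values of all $\phi_n$. With $\mu_n(t):=\PI_0^t(\phi_n)$, the set of all $\mu_n(t)^{-1}$ is thus tame by Theorem \ref{B}.1.

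In the chart, the equation $\Der(\mu)=\phi_n$ reads $\dot y=\upsilon(y,\phi_n)$. Here $\upsilon$ is smooth, linear in the second argument, and satisfies $\upsilon(0,X)=X$. By Lemma \ref{lip} and linearity, each $\pp$ has some $\qq$ with $\pp(\upsilon(y,X)-X)\leq\qq(y)\qq(X)$ for $\qq(y)\leq1$. Together with \eqref{L1}, this gives
\begin{align}
\label{second}
\textstyle\Xi\big(\mu_n(t)\mu_n(s)^{-1}\big)=\int_s^t\phi_n(\tau)\,\dd\tau+O(|t-s|^2),
\end{align}
uniformly in $n$, and for either order of $s$ and $t$.

Let $m\leq n$ and $t\in(0,1]$. Let $0=t_0<\dots<t_d=t$ consist of $t$ and the multiples of $2^{-m}$ below $t$, and put $h_j:=\PI_{t_{j-1}}^{t_j}(\phi_m)^{-1}\,\PI_{t_{j-1}}^{t_j}(\phi_n)$. For $j<d$, the curves $\phi_m$ and $\phi_n$ have the same integral over $[t_{j-1},t_j]$. Hence \eqref{second} and Lemma \ref{lip} give $h_j=O(4^{-m})$ for $j<d$, and $h_d=O(2^{-m})$. By induction on $d$,
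\begin{align*}
\mu_m(t)^{-1}\mu_n(t)=\big[\mu_m(t_{d-1})^{-1}h_d\,\mu_m(t_{d-1})\big]\cdots\big[\mu_m(t_0)^{-1}h_1\,\mu_m(t_0)\big].
\end{align*}
Since $d\leq2^m$, this is $O(2^{-m})$ by Lemma \ref{conj} and local $\mu$-convexity. So $\{\mu_n(t)\}_n$ is Mackey-Cauchy, and has a limit $\mu(t)$. Letting $n\to\infty$ in \eqref{second}, we obtain the same formula for $\mu$ and $\phi$. Thus $\mu$ is differentiable with $\dot\mu=\phi\cdot\mu$. This derivative is continuous, so $\phi$ is integrable.
\end{proof}

\section{The Counterexamples}
\label{counter}
In this section, we prove Theorem \ref{examples}. All three groups come from one construction.

\subsection{An Absorption Property}
For $n\geq1$, let $V_n$ be a complete locally convex space whose points are separated by a sequence of continuous linear functionals. Let $H:=\prod_nV_n$, and let $\Hf:=\bigoplus_nV_n$ carry the locally convex direct sum topology. Both spaces are complete.
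\begin{proposition}
\label{absorb}
Let $S\subseteq H$ be any subset that contains $\Hf$, with the topology induced by $H$. Then there exist a complete locally convex space $L$ and a homeomorphism $\Psi\colon S\times L\to H\times L$ with $\Psi(0)=0$ that has the following properties.
\begin{itemize}
\item[i)] The inverse $\Theta:=\Psi^{-1}$ is smooth as a map $H\times L\to H\times L$, and $\dd_0\Theta$ is a topological automorphism.
\item[ii)] If $\varphi\colon M\to H\times L$ is smooth with values in $S\times L$, then $\Psi\circ\varphi$ is smooth.
\item[iii)] For each seminorm $\pp$ on $H\times L$, there is a seminorm $\qq$ with $\pp(\Psi(g))\leq\qq(g)$ for all $g\in S\times L$ with $\qq(g)\leq1$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\pi_n\colon H\to\RR^{d_n}$, with $d_n=n(n-1)$, list the values of the first $n$ separating functionals on each of the entries $x_1,\dots,x_{n-1}$. Choose $\beta_n\in C^\infty(\RR^{d_n},\RR)$ with $\beta_n(0)=1$ and support in $[-1/n,1/n]^{d_n}$. The space
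\begin{align*}
\textstyle P:=\prod_nC^\infty(\RR^{d_n},V_n)
\end{align*}
is complete. For $l\in P$ and $x,v\in H$, define
\begin{align*}
l[x]:=\big(l_n(\pi_n(x))\big)_n\in H\qquad\text{and}\qquad\Delta(x,v):=\big(\beta_n(\,\cdot-\pi_n(x))\cdot v_n\big)_n\in P.
\end{align*}
Both expressions are jointly smooth in their arguments, because the spaces $\RR^{d_n}$ are finite dimensional. Moreover, $\Delta(x,v)[x]=v$.

The $n$-th entry of $l[x]$ depends on $x$ only through $x_1,\dots,x_{n-1}$. The equation $x=l[x]$ can thus be solved recursively. It has exactly one solution $x=\xi(l)$, and $\xi\colon P\to H$ is smooth. We define smooth maps of $H\times P$ to itself by
\begin{align*}
\Psi(x,m)&:=\big(y,\ m+\Delta(x,x-y)\big)&&\text{with}\quad y:=m[x],\\
\Theta(y,l)&:=\big(x,\ l-\Delta(x,x-y)\big)&&\text{with}\quad x:=\xi(l).
\end{align*}
If $l=m+\Delta(x,x-y)$, then $l[x]-x=m[x]-y$. Hence $\Psi$ and $\Theta$ are inverse to each other. Both fix zero.

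Now let
\begin{align*}
L:=\{\,l\in P\mid l[z]\in\Hf\text{ for all }z\in H\setminus S\,\}.
\end{align*}
The map $l\mapsto(l,(l[z])_z)$ identifies $L$ with a closed subspace of $P\times\prod_{z\in H\setminus S}\Hf$. We give $L$ the induced topology, for which it is complete. We need two facts.
\begin{itemize}
\item[(a)] \emph{We have $\xi(L)\subseteq S$.} Indeed, if $l\in L$ and $x=\xi(l)\notin S$, then $x=l[x]\in\Hf\subseteq S$, a contradiction.
\item[(b)] \emph{For each $z\in H$, the map $(x,v)\mapsto\Delta(x,v)[z]$ is smooth from $(H\setminus\{z\})\times H$ to $\Hf$.} Its $n$-th entry is $\beta_n(\pi_n(z-x))v_n$. Let $x'\neq z$. One of the separating functionals, applied to one entry of $z-x$, is bounded away from zero for $x$ near $x'$. So there is $n_0$ such that all entries with $n\geq n_0$ vanish for these $x$ and all $v$.
\end{itemize}
By (b), we have $\Delta(x,v)\in L$ for $x\in S$. Together with (a), this shows that $\Psi$ restricts to a bijection $S\times L\to H\times L$ with inverse $\Theta$.

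Continuity and smoothness of maps to $H\times L$ can be tested on the component in $H\times P$, and on the components in $\Hf$ that belong to the points $z\notin S$. The $z$-component of $\Theta$ is $l[z]-\Delta(\xi(l),\xi(l)-y)[z]$, which is smooth by (a) and (b). The $z$-component of $\Psi$ is
\begin{align*}
(x,m)\mapsto m[z]+\Delta(x,x-m[x])[z].
\end{align*}
By (b), this is smooth on the open set $(H\setminus\{z\})\times L$, which contains $S\times L$. Hence $\Theta$ is smooth, $\Psi$ is continuous, and ii) holds. A seminorm on $H\times L$ is dominated by seminorms of finitely many components, so iii) follows from Lemma \ref{lip}. Finally, $\dd_0\xi(l)=l[0]$, so that
\begin{align*}
\dd_0\Theta(y,l)=\big(l[0],\ l-\Delta(0,l[0]-y)\big).
\end{align*}
This continuous linear map is its own inverse, which completes the proof of i).
\end{proof}
We will apply iii) through the following observation. Let a Lie group $G$ be an abstract subgroup of a Lie group $\widetilde G$. We call their charts \emph{comparable} if, on $G$, each function $|\cdot|_\pp$ of either group is bounded by a function $|\cdot|_\qq$ of the other group wherever the latter is at most $1$. Directly from the definitions, local $\mu$-convexity then passes from $\widetilde G$ to $G$. Moreover, a sequence in $G$ is Mackey-Cauchy in $G$ if and only if it is so in $\widetilde G$.

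\subsection{Incomplete Groups}
\begin{lemma}
\label{sub}
Let the manifold $H$ carry a locally $\mu$-convex Lie group structure with identity element $0$ and Lie algebra $\mathfrak h$. Let $S\neq H$ be a subgroup that contains $\Hf$. Then $G:=S\times L$, with the global chart $\Psi$, is a locally $\mu$-convex Lie group. Its Lie algebra is isomorphic to $\mathfrak h\times L$, hence complete, but $G$ is not Mackey complete. If $H$ has a smooth exponential map with values in $S$, then $G$ has a smooth exponential map.
\end{lemma}
\begin{proof}
We regard $G$ as a subgroup of the Lie group $\widetilde G:=H\times(L,+)$. In the chart, division is given by $(a,b)\mapsto\Psi(\Theta(a)\Theta(b)^{-1})$, which is smooth by i) and ii). By i), the inclusion $G\to\widetilde G$ is smooth and induces an isomorphism of Lie algebras. By iii) and Lemma \ref{lip}, the chart $\Psi$ is comparable to the identity chart of $\widetilde G$. So $G$ is locally $\mu$-convex.

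Let $z\in H\setminus S$, and let $z^{(n)}\in\Hf$ be its truncation after $n$ entries. The $z^{(n)}$ converge to $z$, and each seminorm of $z^{(n)}-z^{(m)}$ vanishes for large $m,n$. We apply Lemma \ref{lip} at the point $z$ to $(h,X)\mapsto h^{-1}\cdot(h+X)$. It shows that each seminorm of $(z^{(m)})^{-1}z^{(n)}$ vanishes for large $m,n$ as well. Thus $\{(z^{(n)},0)\}$ is a Mackey-Cauchy sequence without a limit in $G$.

Finally, if $\exp_H$ is smooth with values in $S$, then $\exp_{\widetilde G}\circ\,\dd_0\Theta$ is a smooth map to $G$ by ii). It is the exponential map of $G$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{examples}.2 and \ref{examples}.3]
For $G_2$, apply Lemma \ref{sub} to $V_n=\RR$, the additive group $H=\RR^\NN$, and $S=\Hf$.

For $G_3$, we use a result of Phillips \cite{PHI}. For each $n$, there is a separable unital $C^*$-algebra such that the identity component $K_n$ of its unitary group contains an element that is not a product of $n$ exponentials of skew-adjoint elements. Let $\mathfrak k_n$ be the Lie algebra of $K_n$, and let $H_n$ be the Banach Lie group of all $C^1$-curves $[0,1]\to K_n$ that start at $e$.

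Banach Lie groups are $C^0$-regular, so $\Der$ is a diffeomorphism of $H_n$ onto the separable Banach space $V_n:=C^0([0,1],\mathfrak k_n)$, cf.\ Theorem A in \cite{HGGG}. These global charts make $H=\prod_nH_n$ a Lie group with a smooth exponential map. It is locally $\mu$-convex and asymptotic estimate, since the factors are so and each seminorm involves only finitely many of them.

Let $S$ be the subgroup generated by $\exp_H(\mathfrak h)$. It contains $\Hf$, because each connected Banach Lie group is generated by its exponentials. As $H_n$ maps homomorphically onto $K_n$, some $h_n\in H_n$ is not a product of $n$ exponentials. Then $(h_n)_n\notin S$. Lemma \ref{sub} now yields $G_3$.

Neither group is $C^\infty$-regular, by Theorem \ref{A}.2.
\end{proof}

\subsection{An Incomplete Lie Algebra}
For $G_1$, we need a chart that maps a complete space onto an incomplete one, in such a way that the derivatives of the group law stay in the smaller space. This requires one more ingredient.
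\begin{lemma}
\label{free}
Let $V:=\bigoplus_{k\in\NN}\RR^\NN$. There are a nonzero linear functional $\kappa\colon V\to\RR$ (not continuous) and a smooth map $N\colon V\to V$ with
\begin{align*}
N(0)=0,\qquad\kappa\circ N=\kappa,\qquad\kappa\circ\dd^jN=0\quad\text{for all }j\geq1.
\end{align*}
\end{lemma}
\begin{proof}
Let $N_0\colon\RR^\NN\to\RR^\NN$ be a map whose components run through all nonconstant monomials in the coordinates. Let $J$ be the linear span of all values of the derivatives $\dd^jN_0$ with $j\geq1$. We claim that the vectors $N_0(x)$, for $x\neq0$, are linearly independent modulo $J$.

Suppose that
\begin{align*}
\textstyle\sum_ic_iN_0(x_i)=\sum_a\dd^{j_a}_{y_a}N_0(v_{a,1},\dots,v_{a,j_a}),
\end{align*}
with finite sums, distinct nonzero $x_i$, and $j_a\geq1$. The same identity then holds with $N_0$ replaced by any polynomial $f$ in finitely many coordinates with $f(0)=0$. Choose a continuous linear functional $\ell$ that is injective on the finite set formed by $0$, the $x_i$, and the $y_a$. By Hermite interpolation, there is a real polynomial $Q$ with $Q(0)=0$ and $Q(\ell(x_i))=c_i$, whose derivatives of orders $1,\dots,\max_aj_a$ vanish at all $\ell(y_a)$. For $f=Q\circ\ell$, the identity reads $\sum_ic_i^2=0$. This proves the claim.

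Let $\kappa_0$ be any nonzero linear functional on $\RR^\NN$. By the claim, we can successively choose linear functionals $\kappa_{k+1}$ that vanish on $J$ and satisfy $\kappa_{k+1}\circ N_0=\kappa_k$. Put
\begin{align*}
\textstyle\kappa(x_0,x_1,\dots):=\sum_k\kappa_k(x_k)\qquad\text{and}\qquad N(x_0,x_1,\dots):=(0,N_0(x_0),N_0(x_1),\dots).
\end{align*}
The derivatives of $N$ are computed entrywise. They and $N$ are continuous, because a countable direct sum carries the box topology. The stated identities hold by construction.
\end{proof}
\begin{proof}[Proof of Theorem \ref{examples}.1]
Let $V_n:=V$ for all $n$, and let $N$ act entrywise on $H=\prod_nV$. Consider the linear subspace
\begin{align*}
S:=\{\,x\in H\mid\kappa(x_n)=0\text{ for all but finitely many }n\,\}.
\end{align*}
Then $\Hf\subseteq S\neq H$. The truncations of a point of $H\setminus S$ show that $S$ is not Mackey complete. By Lemma \ref{free},
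\begin{align}
\label{horizontal}
x-N(x)\in S\quad\text{for all }x\in H,\qquad\text{and}\qquad\dd^jN\text{ takes values in }S\quad\text{for all }j\geq1.
\end{align}
Take $L,\Psi,\Theta$ from Proposition \ref{absorb}, and put
\begin{align*}
F:=H\times H\times L\qquad\text{and}\qquad E:=H\times S\times L\subseteq F.
\end{align*}
The space $F$ is complete, while $E$ is not Mackey complete. We define $\Upsilon\colon E\to F$ and $\Xi\colon F\to E$ by
\begin{align*}
\Upsilon(x,u,m)&:=\big(u+N(x),\ \Psi(x-N(x)-u,\,m)\big),\\
\Xi(v,y,l)&:=\big(x,\ v-N(x),\ m\big)\qquad\text{with}\quad(w,m):=\Theta(y,l),\quad x:=v+w.
\end{align*}
Both maps are well defined by the first part of \eqref{horizontal}; for $\Xi$, note that $v-N(x)=x-N(x)-w$ with $w\in S$. Substitution shows that they are inverse to each other and fix zero. By i) and ii), both are smooth as maps to $F$. In particular, $\Xi$ is a homeomorphism.

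Let $G_1$ be the topological group $(F,+)$ with the global chart $\Xi$. For $a_i=(x_i,u_i,m_i)\in E$, subtraction is given in this chart by
\begin{align*}
(a_1,a_2)\mapsto\Xi\big(\Upsilon(a_1)-\Upsilon(a_2)\big)=:(x,u,m).
\end{align*}
This is a smooth map $E\times E\to F$ with values in $E$. Its middle component is
\begin{align*}
u=u_1-u_2+N(x_1)-N(x_2)-N(x),
\end{align*}
where $x$ depends smoothly on $(a_1,a_2)$. By the chain rule and the second part of \eqref{horizontal}, all derivatives of positive order of the last three terms lie in $S$. The same is true for $u_1-u_2$, since we differentiate in directions from $E\times E$. Subtraction is therefore smooth as a map to $E$. So $G_1$ is an abelian Lie group, and its Lie algebra $E$ is not Mackey complete.

By iii) and Lemma \ref{lip}, the chart $\Xi$ is comparable to the identity chart of the locally convex space $F$. Hence $G_1$ is locally $\mu$-convex, and $0$-continuous by Theorem \ref{A}.1. As it is complete and abelian, it is $C^0$-semiregular by Theorem \ref{B}.3. Finally, Theorem \ref{A}.4 shows that $\evol_\infty$ is not differentiable at zero, so $G_1$ is not $C^\infty$-regular.
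\end{proof}

\end{document}
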